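\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\ind}{\mathrm{ind}}

\title{Symplectic double covers of $4$--manifolds\\ without near-symplectic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every closed oriented $4$--manifold carries a broken Lefschetz fibration, and by a theorem of Sakuma every closed oriented $3$--manifold has a double branched cover which fibres over the circle. We ask whether the folds of a broken fibration can likewise be removed in a double branched cover, so that the cover is symplectic, and we find an obstruction for manifolds which are not near-symplectic. We prove that the fixed surface $F$ of a smooth involution which reverses the cohomology class of a symplectic form satisfies $\chi(F)+F\cdot F\geq 0$, and that this holds separately for each component which is null-homologous modulo $2$ in the quotient. It follows that a symplectic double cover $Z$ of a manifold $X$ with $b_2(X)=0$ has $\chi_h(Z)\leq 1-b_1(X)$. We then exhibit a $4$--manifold which has no symplectic double cover branched along an orientable or a connected surface. For other branch surfaces we show that a symplectic cover would violate both Gompf's conjecture and the symplectic Bogomolov--Miyaoka--Yau inequality.
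\end{abstract}

\section{Introduction}

\subsection{Near-symplectic manifolds and branched covers}

A closed oriented $4$--manifold $X$ carries a near-symplectic form, that is, a closed $2$--form which is symplectic away from a union of circles along which it vanishes transversely, exactly when $b_2^+(X)>0$. Auroux, Donaldson and Katzarkov \cite{adk} showed that such a form gives a broken Lefschetz fibration on a blow-up of $X$, with folds along those circles. Broken fibrations themselves need no hypothesis. Building on the work of Gay and Kirby \cite{gk}, Lekili \cite{lekili} constructed one on every closed oriented $4$--manifold; see also Baykur \cite{baykur}. The folds are what separates these fibrations from the ones which produce symplectic forms, and in general they cannot be removed.

In dimension three the corresponding singularities disappear after a mild change of the manifold. Sakuma \cite{sakuma} proved that every closed oriented $3$--manifold $N$ has a double branched cover $\widetilde N$ which fibres over the circle; see also Brooks \cite{brooks}. By Thurston's construction \cite{thurston}, $S^1\times N$ then has a symplectic double cover, branched along tori. This works even if $N$ is a rational homology sphere, in which case $S^1\times N$ is not near-symplectic.

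There are also general results in dimension four. Fine and Panov \cite{fp} proved that every closed oriented $4$--manifold receives a map of positive degree from a symplectic one, although their maps are not branched covers. Auckly, Baykur, Casals, Kolay, Lidman and Zuddas \cite{abcklz} found symplectic branched covers for all simply connected $4$--manifolds. In this paper we show that Sakuma's theorem, with its degree two, does not extend to dimension four.

\subsection{Involutions which reverse the symplectic class}

All $4$--manifolds are smooth, closed, connected and oriented, and symplectic ones are oriented by their forms. By an \emph{involution} of $Z$ we mean a smooth orientation-preserving involution $\iota$ whose fixed set $F$ is a surface. This surface may be empty, disconnected or non-orientable. We call $Z$ a \emph{double cover} of $X=Z/\iota$, branched along $F$. We write $F\cdot F$ for the normal Euler number of $F$ in $Z$, and $\chi_h=(\chi+\sigma)/4$.

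A symplectic double cover is a double cover which admits a symplectic form. No compatibility between the form and $\iota$ is required.

If $\iota^*\omega=-\omega$, then $F$ is Lagrangian, so each of its components has $\chi+F\cdot F=0$. Our first theorem says that half of this identity survives when only the cohomology class is reversed.

\begin{theorem}\label{fixed}
Let $(Z,\omega)$ be a symplectic $4$--manifold and let $\iota$ be an involution with $\iota^*[\omega]=-[\omega]$. Then
\[
\chi(F)+F\cdot F\geq 0 .
\]
The same inequality holds for every union of components of $F$ whose class in $H_2(X;\Z/2)$ is zero.
\end{theorem}

If $b_2(X)=0$, then $\iota$ reverses every class in $H^2(Z;\R)$, so the hypothesis holds for every symplectic form on $Z$. This leads to a bound on all symplectic double covers at once, independent of the branch surface.

\begin{theorem}\label{bound}
Let $Z$ be a symplectic double cover of $X$. Suppose that either
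\begin{enumerate}
\item[a)] $b_2(X)=0$, or
\item[b)] $b_2^+(X)=0$, $Z$ is minimal and $b_2^+(Z)>1$.
\end{enumerate}
Then $\chi_h(Z)\leq 1-b_1(X)$.
\end{theorem}

The bound in a) is attained for every value of $b_1(X)$; see Section \ref{summary}. When $b_1(X)\geq2$ it is hard to satisfy. Below, ``ruled'' includes blow-ups of ruled surfaces.

\begin{theorem}\label{nonor}
Suppose that $H_2(X;\Z/2)=0$ and $k=b_1(X)\geq 2$. Let $Z$ be a symplectic double cover of $X$ which is not ruled. Then:
\begin{enumerate}
\item[a)] the minimal model of $Z$ has $c_2<0\leq c_1^2$;
\item[b)] the branch surface has at least $4(k-1)$ non-orientable components.
\end{enumerate}
\end{theorem}

Ratcliffe and Tschantz \cite{rt} constructed smooth aspherical $4$--manifolds with the integral homology of $S^4$. Let $Y$ be one of them.

\begin{corollary}\label{example}
Let $X=Y\#(S^1\times S^3)\#(S^1\times S^3)$, with either orientation.
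\begin{enumerate}
\item[a)] No double cover of $X$ branched along an orientable surface, or along a connected surface, is symplectic.
\item[b)] No double cover of $X$, whatever the branch surface, is a K\"ahler surface or a bundle over a surface with fibre of genus at least two.
\end{enumerate}
\end{corollary}

This falls short of showing that $X$ has no symplectic double cover at all. We do not exclude branch surfaces with four or more non-orientable components. By Theorem \ref{nonor} a), such a cover would contradict Gompf's conjecture that a symplectic $4$--manifold which is not ruled has $c_2\geq0$, and also the conjectural inequality $c_1^2\leq 3c_2$. Either conjecture would therefore remove the restriction.

In Section \ref{applications} we also give consequences for homology $4$--spheres. For example, a double cover of $S^4$ branched along an orientable surface is never symplectic if some component has genus at least two.

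\subsection{Seiberg--Witten invariants and Real structures}

The proofs rest on one parity argument. Combined with charge conjugation, $\iota$ acts on the Seiberg--Witten moduli space of the canonical $\mathrm{Spin}^c$ structure. By Taubes' theorem this space has an odd number of points. So the action has a fixed point, and the expected dimension of the fixed set cannot be negative. That dimension is $(\chi(F)+F\cdot F)/4$.

The fixed points are the Real solutions introduced by Tian and Wang \cite{tw} and studied by Nakamura \cite{nakamura}, Kato \cite{kato} and Baraglia \cite{baraglia}. The closest earlier result is Baraglia's localisation formula, which expresses the mod $2$ Seiberg--Witten invariant through Real invariants when $\iota$ has no $(-1)$--eigenspace on $H^1(Z;\R)$. Under that assumption our Proposition \ref{parity} follows from his formula. We have no control over this eigenspace, so we give a direct proof in general.

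Playing a conjugation symmetry against Taubes' theorem goes back to Morgan and Szab\'o \cite{ms}, and to Bauer \cite{bauer} and Li \cite{li}, in the study of symplectic manifolds with torsion canonical class. Here the symmetry comes from $\iota$, and we apply it both on $Z$ and on unbranched covers of $Z$ which separate the components of $F$. These covers give the second half of Theorem \ref{fixed}. They also let us bound the number of exceptional spheres in $Z$ by the topology of the non-orientable part of $F$.

\section{The canonical $\mathrm{Spin}^c$ structure under an involution}\label{canonical}

Let $(Z,\omega)$ be a symplectic $4$--manifold, with canonical $\mathrm{Spin}^c$ structure $\s_\omega$ and canonical class $K=-c_1(\s_\omega)$. If $b_2^+(Z)=1$, then $\SW$ denotes the invariant in Taubes' chamber, which depends only on $[\omega]$. We use the following known results.

\begin{enumerate}
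\item[(T1)] The moduli space for $\s_\omega$ has expected dimension zero, and $\SW(\s_\omega)=\pm1$ \cite{t94,liliu}.
\item[(T2)] If $\SW(\s_\omega\otimes L)\neq0$, then $c_1(L)\cdot[\omega]\geq0$, with equality only if $L$ is trivial \cite{t95,liliu}.
\item[(T3)] Suppose that $b_2^+(Z)>1$, $L$ is non-trivial and $\SW(\s_\omega\otimes L)\neq0$. Then for every compatible $J$ the class $c_1(L)$ is dual to a $J$--holomorphic curve, possibly singular, reducible and with multiplicities. If $Z$ is minimal, then $K\cdot c_1(L)\geq0$ \cite{t96}.
\item[(T4)] If $Z$ is minimal and is neither rational nor ruled, then $c_1^2(Z)\geq0$ \cite{t96,liu}.
\item[(T5)] If $b_2^+(Z)>1$ and $c_1(L)$ is dual to a symplectic sphere of square $-1$, then $\s_\omega\otimes L$ has expected dimension zero and $\SW(\s_\omega\otimes L)=\pm1$. This is (T1) together with the blow-up formula \cite{fs}.
\end{enumerate}

For an involution $\iota$ and a $\mathrm{Spin}^c$ structure $\ft$, put $\ft^\dagger=\overline{\iota^*\ft}$. Then
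\[
c_1(\ft^\dagger)=-\iota^*c_1(\ft),\qquad (\ft\otimes L)^\dagger=\ft^\dagger\otimes\iota^*\bar L .
\]
If $b_2^+(Z)>1$, then $\SW(\ft^\dagger)=\pm\SW(\ft)$, by diffeomorphism invariance and charge conjugation.

\begin{lemma}\label{invariant}
We have $\s_\omega^\dagger\cong\s_\omega$ in each of the following cases:
\begin{enumerate}
\item[a)] $\iota^*[\omega]=-[\omega]$;
\item[b)] $b_2^+(X)=0$, $Z$ is minimal and $b_2^+(Z)>1$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Write $\s_\omega^\dagger=\s_\omega\otimes L$ and $a=c_1(L)$.

a) The form $\omega'=-\iota^*\omega$ is symplectic and cohomologous to $\omega$, and its canonical $\mathrm{Spin}^c$ structure is $\s_\omega^\dagger$. Apply (T1) to $\omega'$ and (T2) to $\omega$. This gives $a\cdot[\omega]\geq0$. Exchanging the two forms gives $-a\cdot[\omega]\geq0$. By the equality case of (T2), $L$ is trivial.

b) Here $\SW(\s_\omega\otimes L)=\pm1$, so $K\cdot a\geq0$ by (T3). The first Chern classes of $\s_\omega$ and $\s_\omega^\dagger$ have the same square, which means that $a^2=K\cdot a$. On the other hand $2a=K+\iota^*K$ is invariant under $\iota$, and the invariant part of $H^2(Z;\R)$ is negative definite. Hence $a$ vanishes in real cohomology, and $L$ is trivial by (T2). \qed

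\section{Real solutions and the parity of the invariant}\label{real}

Fix an $\iota$--invariant metric on $Z$. A \emph{Real structure} on a $\mathrm{Spin}^c$ structure $\ft$ is an antilinear isometric lift of $\iota$ to the spinor bundles $S^\pm$ which is compatible with Clifford multiplication and has square one. A Real structure on a complex line bundle is an antilinear lift of $\iota$ with square one.

Let $\beta_1$ and $\beta_+$ be the dimensions of the $(-1)$--eigenspaces of $\iota^*$ on $H^1(Z;\R)$ and on the self-dual harmonic forms. Let $\ind\,\ft$ be the complex index of the Dirac operator.

\begin{proposition}\label{parity}
Suppose that $\beta_+\geq1$, that $\ft^\dagger\cong\ft$, and that the moduli space for $\ft$ has expected dimension zero. Suppose that $\SW(\ft)$ is odd, in some chamber if $b_2^+(Z)=1$. Then $\ft$ has a Real structure, and
\[
\ind\,\ft+\beta_1-\beta_+\geq0 .
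\]
\end{proposition}

\emph{Proof.} Let $\mathcal B$ be the Hilbert manifold of irreducible configurations modulo gauge, in a fixed Sobolev completion. For a real self-dual form $\eta$, the equations
\[
D_A\psi=0,\qquad F_A^+=q(\psi)+i\eta
\]
define a Fredholm section $f_\eta$ of index zero of a Hilbert bundle $\mathcal E\to\mathcal B$. We use two standard facts \cite{morgan}. The zero sets are compact, locally uniformly in $\eta$, as long as $\eta$ stays off the wall where reducible solutions occur. The total section $(x,\eta)\mapsto f_\eta(x)$ is transverse to zero.

\textbf{The symmetry.} An isomorphism $\ft^\dagger\cong\ft$ gives an antilinear isometric lift $\tau$ of $\iota$ to $S^\pm$, compatible with Clifford multiplication. Its square is a gauge transformation, and it normalises the gauge group. It commutes with the Dirac operators, and
\[
F_{\tau A}=-\iota^*F_A,\qquad q(\tau\psi)=-\iota^*q(\psi).
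\]
So $\tau$ induces an involution of $\mathcal B$ and of $\mathcal E$. The total section is equivariant if $\tau$ acts on $\eta$ by $-\iota^*$. In particular $f_\eta$ is equivariant when $\iota^*\eta=-\eta$; we call such $\eta$ anti-invariant.

The wall is a condition on the harmonic part of $\eta$. Since $\beta_+\geq1$, there is a non-empty open set $U$ of anti-invariant forms off the wall. If $b_2^+(Z)=1$, the self-dual harmonic line is anti-invariant, so we can take $U$ in the chamber where $\SW(\ft)$ is odd.

\textbf{The fixed set.} Let $[A,\psi]\in\mathcal B$ be fixed. Then $\tau'=u\tau$ fixes $(A,\psi)$ for some gauge transformation $u$. The square of $\tau'$ is a gauge transformation which fixes an irreducible configuration, so it is the identity. Thus $\tau'$ is a Real structure.

The fixed set $\mathcal B^\tau$ is a Hilbert submanifold. For anti-invariant $\eta$, the section $f_\eta$ restricts on it to a Fredholm section of the fixed subbundle $\mathcal E^\tau$. At a zero $[A,\psi]$, the gauge-fixed linearisation of $f_\eta$ differs by a compact $\tau'$--equivariant operator from
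\[
(d^*\oplus d^+)\oplus D_A\colon\ i\Omega^1\oplus\Gamma(S^+)\longrightarrow i\Omega^0\oplus i\Omega^+\oplus\Gamma(S^-).
\]
On imaginary forms $\tau'$ acts by $-\iota^*$. No non-zero constant function is anti-invariant, so $d^*\oplus d^+$ has index $\beta_1-\beta_+$ on the fixed parts. On spinors $\tau'$ is a complex conjugation commuting with $D_A$, so the real index on the fixed parts is $\ind\,\ft$. Hence the restricted section has index
\[
\delta=\ind\,\ft+\beta_1-\beta_+
\]
at each of its zeros.

The derivative of the total section at a fixed zero is surjective and equivariant. By averaging, it is also surjective on the fixed parts. So the total section over $\mathcal B^\tau\times U$ is transverse to zero in $\mathcal E^\tau$.

\textbf{Conclusion.} Suppose that $\delta<0$. By the Sard--Smale theorem there is $\eta_0\in U$ for which $f_{\eta_0}$ has no zero on $\mathcal B^\tau$. If $\ft$ has no Real structure, then $\mathcal B^\tau$ is empty and the same is true for every $\eta_0\in U$. In either case $\tau$ acts freely on the compact set $f_{\eta_0}^{-1}(0)$. By Lemma \ref{even} in the Appendix, $\SW(\ft)$ is then even, contrary to the hypothesis. \qed

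\section{The corresponding constraints on the fixed surface}\label{surface}

We first express the index $\delta$ in terms of $F$. Counting cells and applying the $G$--signature theorem \cite{as} gives
\begin{equation}\label{gsign}
\chi(Z)=2\chi(X)-\chi(F),\qquad \sigma(Z)=2\sigma(X)-F\cdot F .
\end{equation}
When the moduli space for $\ft$ has expected dimension zero,
\[
2\,\ind\,\ft=1-b_1(Z)+b_2^+(Z)=2\chi_h(Z).
\]
Since $b_1(Z)=b_1(X)+\beta_1$ and $b_2^+(Z)=b_2^+(X)+\beta_+$, we obtain
\begin{equation}\label{delta}
\delta=1-b_1(X)+b_2^+(X)-\chi_h(Z)=\frac{\chi(F)+F\cdot F}{4}.
\end{equation}
The second equality is \eqref{gsign}.

To treat the components of $F$ separately we use the following covers.

\begin{lemma}\label{cover}
Let $F=F_0\sqcup F_1$, where $F_0$ and $F_1$ are non-empty unions of components and $[F_0]=0$ in $H_2(X;\Z/2)$. Then there is a connected unbranched double cover $p\colon Z'\to Z$ with commuting involutions $g_0$ and $g_1$ lifting $\iota$. The fixed set of $g_j$ is $p^{-1}(F_j)$, and $g_0g_1$ is the deck transformation of $p$.
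\end{lemma}

\emph{Proof.} The cover $Z\to X$ is given by a class $\lambda\in H^1(X\setminus F;\Z/2)$ which is non-zero on every meridian of $F$. Since $[F_0]=0$, there is a class $\lambda_0\in H^1(X\setminus F_0;\Z/2)$ which is non-zero on every meridian of $F_0$. It vanishes on the meridians of $F_1$.

The homomorphism $(\lambda,\lambda_0)\colon\pi_1(X\setminus F)\to(\Z/2)^2$ sends the meridians of $F_0$ to $g_0=(1,1)$ and those of $F_1$ to $g_1=(1,0)$. In particular it is onto. Let $Z'\to X$ be the associated branched cover. The stabiliser of a point over $F_j$ is generated by $g_j$, and the other points have trivial stabiliser. So $g_0g_1=(0,1)$ acts freely, and the quotient by it is $Z$. \qed

\emph{Proof of Theorem \ref{fixed}.} The class $[\omega]$ is anti-invariant and has positive square, so $\beta_+\geq1$. By (T1) and Lemma \ref{invariant} a), Proposition \ref{parity} applies to $\s_\omega$. Together with \eqref{delta} it gives $\chi(F)+F\cdot F\geq0$.

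Now let $F_0$ be a union of components with $[F_0]=0$. We may assume that it is neither empty nor all of $F$. Take the cover of Lemma \ref{cover}. The form $p^*\omega$ is symplectic and $g_0$ reverses its class. By the first part, applied to $g_0$,
\[
0\leq\chi(p^{-1}F_0)+p^{-1}F_0\cdot p^{-1}F_0=2\,(\chi(F_0)+F_0\cdot F_0).\qquad\qed
\]

\emph{Proof of Theorem \ref{bound}.} In both cases $\beta_+=b_2^+(Z)\geq1$. In case a) the invariant part of $H^2(Z;\R)$ is zero, so $\iota^*[\omega]=-[\omega]$. Hence in both cases Lemma \ref{invariant} lets us apply Proposition \ref{parity} to $\s_\omega$. The result is the first equality of \eqref{delta}, with $\delta\geq0$ and $b_2^+(X)=0$. \qed

The inequality (T4) holds only for minimal manifolds, so we also need to control exceptional spheres. We show that those reversed by $\iota$ are detected on $F$. A Real line bundle $L$ has a real part $L^\R\to F$, and we put $\alpha(L)=w_1(L^\R)$. The next identity is familiar from real algebraic geometry.

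\begin{lemma}\label{modtwo}
For Real line bundles $L$ and $L'$ on $Z$,
\[
\langle c_1(L)c_1(L'),[Z]\rangle\equiv\langle\alpha(L)\alpha(L'),[F]\rangle\pmod 2 .
\]
\end{lemma}

\emph{Proof.} Choose a section of $L^\R\oplus L'^\R$ over $F$ which is transverse to zero. Modulo $2$, its number of zeros is the right-hand side. Extend it to an invariant section of $L\oplus L'$ over $Z$. We may do this so that, at each zero on $F$, the derivative maps the normal plane of $F$ isomorphically onto the imaginary part of the fibre. These zeros are then non-degenerate in $Z$, and there are no others near $F$.

Away from $F$ the involution is free, so an invariant perturbation makes the remaining zeros non-degenerate. They come in pairs. The total number of zeros is the left-hand side modulo $2$. \qed

\begin{lemma}\label{exceptional}
Suppose that $b_2^+(Z)>1$ and $\iota^*[\omega]=-[\omega]$. Let $S_1,\dots,S_m$ be disjoint symplectic spheres of square $-1$, with dual classes $e_j\in H^2(Z;\Z)$. Suppose that $\iota^*\sum e_j=-\sum e_j$ in real cohomology.
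\begin{enumerate}
\item[a)] The map $-\iota^*$ permutes the integral classes $e_j$.
\item[b)] If it fixes $r$ of them, then $r\leq\dim H^1(F;\Z/2)$. If $F$ is orientable, then $r=0$.
\end{enumerate}
\end{lemma}

\emph{Proof.} Let $L_j$ be the line bundle with $c_1(L_j)=e_j$. By (T5), $\SW(\s_\omega\otimes L_j)=\pm1$.

a) By Lemma \ref{invariant} a), $(\s_\omega\otimes L_j)^\dagger=\s_\omega\otimes\iota^*\bar L_j$, so this structure also has non-zero invariant. Choose a compatible $J$ for which every $S_j$ is holomorphic. By (T3) there is a non-empty $J$--holomorphic curve $C_j$ dual to $-\iota^*e_j$.

The cycle $C=\sum C_j$ has the same real homology class as $\sum S_j$. Thus $C\cdot S_i=-1$ for each $i$, and by positivity of intersections $S_i$ is a component of $C$. The cycles $C$ and $\sum S_j$ have the same area, so they are equal. Since there are $m$ non-empty curves $C_j$, each of them is one of the $m$ spheres, and different ones are different spheres.

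b) If $\iota^*e_j=-e_j$, then Proposition \ref{parity} applies to both $\s_\omega$ and $\s_\omega\otimes L_j$, so both have Real structures. The bundle $L_j$ is the bundle of Clifford-linear maps between their spinor bundles, so it inherits one.

By Lemma \ref{modtwo}, the $r$ classes $\alpha(L_j)$ obtained in this way are orthonormal for the cup product pairing on $H^1(F;\Z/2)$. So they are linearly independent. On an orientable surface every class has square zero, so there $r=0$. \qed

\section{Applications}\label{applications}

\textbf{Manifolds with first Betti number at least two:} We now combine the results above with (T4).

\emph{Proof of Theorem \ref{nonor}.} The hypothesis gives $b_2(X)=0$. So $\iota$ acts by $-1$ on $H^2(Z;\R)$, and by Theorem \ref{bound}
\[
\chi_h(Z)\leq1-k<0 .
\]
In particular $Z$ is not rational. Blow down $m$ disjoint symplectic spheres of square $-1$ to obtain a minimal model $Z_0$. It has the same $\chi_h$ as $Z$. By (T4),
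\begin{equation}\label{cone}
0\leq c_1^2(Z_0)=8\chi_h(Z)+\sigma(Z_0).
\end{equation}
Then $c_2(Z_0)=12\chi_h(Z)-c_1^2(Z_0)<0$, which proves a). Also $\sigma(Z_0)\geq8$, so $b_2^+(Z)>1$.

Write $F=F_0\sqcup F_1$, where $F_0$ consists of the orientable components and $F_1$ of the $n$ non-orientable ones. We claim that
\begin{equation}\label{mbound}
m\leq 2n-\chi(F_1).
\end{equation}
By Lemma \ref{exceptional} a), the map $-\iota^*$ permutes the exceptional classes $e_j$. It is the identity on real cohomology, so it fixes all of them. If $F_1$ is empty, Lemma \ref{exceptional} b) gives $m=0$. If $F_0$ is empty, it gives $m\leq\dim H^1(F_1;\Z/2)=2n-\chi(F_1)$.

Otherwise, take the cover $p\colon Z'\to Z$ of Lemma \ref{cover}, with the form $p^*\omega$. Each exceptional sphere has two lifts, with dual classes $e_j'$ and $e_j''$, and $e_j'+e_j''=p^*e_j$. Lemma \ref{exceptional} applies to these $2m$ spheres and to each of $g_0$ and $g_1$.

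Both $-g_0^*$ and $-g_1^*$ fix $p^*e_j$, so they preserve the pair $\{e_j',e_j''\}$. Their product is induced by the deck transformation, which exchanges the two classes. So exactly one of them fixes $e_j'$ and $e_j''$. It cannot be $-g_0^*$, because the fixed set of $g_0$ is orientable. Hence $-g_1^*$ fixes all $2m$ classes. The surface $p^{-1}(F_1)$ has at most $2n$ components, so
\[
2m\leq\dim H^1(p^{-1}F_1;\Z/2)\leq 4n-2\chi(F_1).
\]
This proves \eqref{mbound}.

An orientable component of $F$ represents an invariant class in $H_2(Z;\R)$, hence the zero class. So $F_0\cdot F_0=0$, and \eqref{gsign} gives $\sigma(Z)=-F_1\cdot F_1$. By Theorem \ref{fixed}, applied to $F_1$, this is at most $\chi(F_1)$. With \eqref{mbound} we get
\[
\sigma(Z_0)=\sigma(Z)+m\leq2n .
\]
Substituting in \eqref{cone} gives $0\leq8(1-k)+2n$, which is b). \qed

\emph{Proof of Corollary \ref{example}.} We have $H_2(X;\Z/2)=0$ and $b_1(X)=2$. Any double cover $Z$ maps to $X$, and then to $Y$, with non-zero degree.

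Suppose that $Z$ is ruled. Then it maps to a surface by an isomorphism on fundamental groups, and the surface is aspherical unless $Z$ is simply connected. Since $Y$ is aspherical, every map $Z\to Y$ factors up to homotopy through that surface or through a point. It therefore has degree zero, a contradiction. The same argument excludes rational $Z$.

So Theorem \ref{nonor} applies to every symplectic double cover of $X$. Its part b) gives a).

For b), a minimal K\"ahler surface which is neither rational nor ruled has $c_2\geq0$, by the classification of surfaces. A surface bundle with fibre of genus at least two is symplectic \cite{thurston}. Over the sphere it is ruled. Over any other base it is aspherical, hence minimal, and has $c_2\geq0$. Each case contradicts either the previous paragraphs or Theorem \ref{nonor} a). \qed

\textbf{Surfaces in homology spheres:} When $b_1(X)=0$, symplectic double covers do exist, but their branch surfaces are restricted.

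\begin{corollary}\label{sphere}
Suppose that $X$ has the mod $2$ homology of $S^4$. Let $Z$ be a symplectic double cover of $X$ branched along an orientable surface $F$. Then every component of $F$ is a sphere or a torus. If $Z$ is neither rational nor ruled, the number of spheres is $0$ or $2$, and $\chi(Z)$ is $4$ or $0$ respectively.
\end{corollary}

\emph{Proof.} As above, each component has self-intersection zero. By Theorem \ref{fixed} it has non-negative Euler characteristic. Let $s$ be the number of spheres. By \eqref{gsign}, $\sigma(Z)=0$ and $\chi(Z)=4-2s$.

By Arnold's lemma \cite{arnold}, $x\cdot\iota_*x\equiv x\cdot[F]\pmod2$ for all $x\in H_2(Z;\Z)$. Modulo torsion, $\iota_*x=-x$ and $[F]=0$. So the intersection form is even and $Z$ is minimal. Now (T4) gives $\chi(Z)\geq0$. Since $\chi_h(Z)=\chi(Z)/4$ is an integer, $s$ is $0$ or $2$. \qed

\textbf{Surface bundles:} The analogue of Sakuma's theorem for bundles of large genus fails already for homology spheres.

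\begin{corollary}\label{bundle}
Suppose that $b_2(X)=0$ and that some double cover of $X$ is a surface bundle whose base and fibre have genus at least two. Then $\pi_1(X)$ is generated by $13$ elements. In particular, the homology sphere $\#^{14}Y$ has no such double cover.
\end{corollary}

\emph{Proof.} Let $g$ and $h$ be the two genera. The cover $Z$ is symplectic and aspherical. By (T4) and Theorem \ref{bound},
\[
4(g-1)(h-1)=\chi(Z)=12\chi_h(Z)-c_1^2(Z)\leq12 .
\]
Hence $g+h\leq6$, and $\pi_1(Z)$ is generated by $12$ elements. Its image in $\pi_1(X)$ has index at most two. The last assertion follows from Grushko's theorem. \qed

\section{A summary of the obstructions and further questions}\label{summary}

The table lists the bound of Theorem \ref{bound} for $b_2(X)=0$, with a cover which attains it. In the second row $N$ is any rational homology $3$--sphere and $\widetilde N$ is Sakuma's cover. In the third row the involution is the product of a reflection of $S^2$ and a reflection of $\Sigma_k$ with planar quotient.

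\begin{center}
\begin{tabular}{c|c|c}
$b_1(X)$ & bound on $Z$ & a cover attaining it\\ \hline
$0$ & $\chi_h\leq1$ & $\CP^2\to S^4$\\
$1$ & $\chi_h\leq0$ & $S^1\times\widetilde N\to S^1\times N$\\
$k\geq2$ & $\chi_h\leq1-k$ & $\Sigma_k\times S^2\to\#^k(S^1\times S^3)$
\end{tabular}
\end{center}

The third row shows that ruled covers must be excluded in Theorem \ref{nonor}, and explains the summand $Y$ in Corollary \ref{example}.

The first problem left open is to remove the restriction on the branch surface in Corollary \ref{example} a). It would be enough to know that a symplectic $4$--manifold which is not ruled has $\chi_h\geq0$.

Second, all the examples in the table are anti-symplectic, and so give equality in Theorem \ref{fixed}. We do not know whether the inequality can be strict. In particular, we do not know whether two spheres can occur in Corollary \ref{sphere}.

Finally, the obstruction says nothing when $X$ is near-symplectic, since $\iota$ then need not reverse the canonical class. It also does not rule out symplectic double covers of homotopy $4$--spheres, although by Theorem \ref{bound} any such cover has $\chi_h\leq1$.

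\appendix
\section{Counting zeros in the presence of a free involution}

We keep the notation of the proof of Proposition \ref{parity}. Anti-invariant choices of $\eta$ need not achieve transversality, so we use auxiliary perturbations.

\begin{lemma}\label{even}
Let $\eta_0$ be anti-invariant and off the wall. If $\tau$ acts freely on $M=f_{\eta_0}^{-1}(0)$, then $\SW(\ft)$ is even in the chamber of $\eta_0$.
\end{lemma}

\emph{Proof.} Give $\mathcal E$ a $\tau$--invariant metric. The map $(x,\eta)\mapsto(f_\eta(x),\eta)$ is Fredholm in local trivialisations, so it is locally proper. Hence each $x\in M$ has a closed neighbourhood $N_x$, disjoint from $\tau N_x$, with the following property. If $x_j\in N_x$, $\eta_j\to\eta_0$ and $|f_{\eta_j}(x_j)|\to0$, then $(x_j)$ has a convergent subsequence. The same holds for $\tau N_x$, by equivariance of the total section.

Choose finitely many bounded smooth sections of $\mathcal E$, supported in $N_x$, whose values at $x$ span the cokernel of the derivative of $f_{\eta_0}$. Add to each of them its image under $\tau$, which makes it equivariant. These sections also span the cokernels at points of $M$ near $x$. Since $M$ is compact, we obtain a finite-dimensional space $V$ of equivariant sections which spans the cokernel at every point of $M$. Its elements are supported in a finite union $N$ of sets $N_x$ and $\tau N_x$.

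Consider the section $(x,\eta,v)\mapsto f_\eta(x)+v(x)$, for $v\in V$. As $(\eta,v)\to(\eta_0,0)$, any sequence of its zeros has a subsequence converging to a point of $M$. Inside $N$ this follows from the choice of the $N_x$, and outside $N$ from compactness for the Seiberg--Witten equations.

Therefore, over a small ball $D$ around $(\eta_0,0)$, the zero set is a Hilbert manifold lying in a prescribed neighbourhood of $M$. Its projection to $D$ is a proper Fredholm map of index zero, and so has a degree modulo $2$. We compute this degree at two regular values.

For generic $\eta$ near $\eta_0$, the point $(\eta,0)$ is a regular value. There the degree is $\SW(\ft)$ modulo $2$.

Since $V$ alone spans the cokernels, Sard's theorem also gives a regular value of the form $(\eta_0,v)$. The zero set of $f_{\eta_0}+v$ is finite and $\tau$--invariant, and it lies in a neighbourhood of $M$ on which $\tau$ acts freely. So it has an even number of points. \qed

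\end{document}
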